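\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Computations of multiplier ideals and jet schemes of null cones}
\author{Claude}
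\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary representation of a connected complex reductive group, we determine the multiplier ideals, the log canonical threshold and the dimensions of all jet schemes of every full ideal of covariants. This class contains the ideals that define null cones by invariants of one degree, as well as monomial and determinantal ideals. The multiplier ideals are cut out by finitely many inequalities in the weights and roots. As an application we find exactly which negative moments of the capacity of a random vector are finite.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this article $G$ is a connected reductive group over $\C$, with Lie algebra $\fg$, maximal torus $T$ and set of roots $\Phi$. We fix two nonzero finite-dimensional $G$-modules $V$ and $W$. The coordinates on $V$ are taken in a basis of weight vectors, of weights $\mu_1,\mu_2,\dots$. We write $\CV=X_*(T)\otimes\R$ and $a_+=\max(a,0)$. A \emph{covariant} is a $G$-equivariant polynomial map from $V$ to a $G$-module.

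An ideal $\fa\subset\C[V]$ has multiplier ideals $\CJ(\fa^c)$, $c\ge0$, and its log canonical threshold $\lct(\fa)$ is the least $c$ with $\CJ(\fa^c)\ne\C[V]$; see \cite[Ch.~9]{La04}. The threshold measures how fast the volume of the set where the generators of $\fa$ are small tends to zero. Its negative is the largest root of the Bernstein--Sato polynomial \cite{BMS06}. These invariants are defined through a resolution of singularities, which is seldom available explicitly.

Many of the known computations concern ideals with a large symmetry group. Howald \cite{Ho01} found the multiplier ideals of monomial ideals. Johnson \cite{Jo03} found those of determinantal ideals, and Docampo \cite{Do13} described their arcs and jets. Thresholds for products of matrices were computed by Aoyagi \cite{Ao24} and by Pepin Lehalleur and Rim\'anyi \cite{LR24}. For irreducible regular prehomogeneous spaces the threshold can be read from Kimura's table of $b$-functions \cite{Ki82}. The jet schemes of the nilpotent cone of $\fg$ are treated in the appendix of Eisenbud and Frenkel to \cite{Mu01}.

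The cases above rely on a classification of orbits, or on special geometry of the representation. For a general $V$ the null cone has infinitely many orbits. Its stratification is known from the work of Kempf and Hesselink \cite{Ke78,He79}, but to our knowledge no formula was known for the threshold of an ideal defining it. This is the problem we solve.

We work with \emph{full} ideals generated by covariants $V\to W$ (Definition \ref{full}). Any ideal generated by invariants of a single degree whose zero set is the null cone is full. So is the analogous ideal of the unstable locus for a character of $G$, and so are monomial ideals, determinantal ideals and the ideal of entries of a product of matrices (see the Appendix). For $\la\in\CV$ put
\begin{equation}\label{psi}
\psi(\la)=\sum_i\mu_i(\la)_+-\sum_{\alpha\in\Phi}\alpha(\la)_+,\qquad
\Theta(\la)=\min_{\omega\text{ weight of }W}\omega(\la).
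\end{equation}
Call $\la$ \emph{admissible} if the positive part of $\fg$ for $\la$ acts injectively on some vector of the non-negative part of $V$. This is a rank condition on an explicit matrix of linear forms. We prove that
\[
\lct(\fa)=\min\Big\{\frac{\psi(\la)}{\Theta(\la)}\;:\;\la\text{ admissible},\ \Theta(\la)>0\Big\},
\]
and that only the finitely many rays of a hyperplane arrangement have to be tested. The same rays give all multiplier ideals (Theorem \ref{mainthm}). Rounding up each term of $\psi$ gives the dimension of every jet scheme (Theorem \ref{jets}).

For example, let $G$ be simple and let $V$ be irreducible of highest weight $\varpi$. Let $\fb$ be generated by invariants of degree $N$ that define the null cone. Then, for all but finitely many $\varpi$,
\[
N\cdot\lct(\fb)=\dim V-\max_j\frac{\langle2\rho,\varpi_j^\vee\rangle}{\langle\varpi,\varpi_j^\vee\rangle},
\]
where $2\rho$ is the sum of the positive roots and the $\varpi_j^\vee$ are the fundamental coweights. For binary forms of degree $d\ge3$ the value is $d+1-2/d$. We do not compute the threshold of the ideal generated by invariants of several different degrees; for that ideal we obtain only bounds.

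Our method is to study an arc $v\in V(\kappa[[t]])$ by writing it as $k\,t^\la v'$, with $k$ and $v'$ integral. The order of $\fa$ along $v$ is the largest possible value of $\Theta(\la)$. For invariants this principle is familiar from \cite{Ro81,Bu92,Ko97}. The arcs that can be written in this way have codimension at least $\psi(\la)$, but the bound is often far from sharp, and $\psi$ may even be negative. The main step is to show that the \emph{shortest} $\la$ which maximizes $\Theta$ is admissible, and that the bound is exact for admissible $\la$. The choice of a shortest cocharacter follows Kempf \cite{Ke78}. The passage from leading terms to lattices in Lemma \ref{length} is of the kind used in \cite{GKM06}. A symmetrized form of $\psi$ appears in the temperedness criterion of \cite{BK15}.

The article is arranged as follows. Section 2 deals with a single arc. We introduce admissible cocharacters in 2.1, find the optimal position of an arc in 2.2, and compute log discrepancies in 2.3. In Section 3 we deduce the formula for multiplier ideals in 3.1 and the one for jet schemes in 3.2. We apply them to null cones in 3.3, and to integrals over local fields in 3.4.

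\section{A computation for arcs}

\subsection{Admissible cocharacters}

\begin{definition}\label{full}
A nonzero ideal $\fa\subset\C[V]$ is {\bf full} if it is generated by the coordinates of some covariants $V\to W$ and, for every $m\ge1$, the coordinates of every covariant $V\to W^{\otimes m}$ are integral over $\fa^m$.
\end{definition}

From now on $\fa$ is a full ideal. For a cocharacter $\nu$ of $G$, or for $\nu\in\CV$, we write $V_{\nu\ge0}$ for the sum of the eigenspaces of $\nu$ with non-negative weight, and similarly for other modules and other inequalities. We put $\fu_\la=\fg_{\la>0}$, and we denote by $P_\nu$ the parabolic subgroup with Lie algebra $\fg_{\nu\ge0}$. Let $V_\la^\sharp\subset V_{\la\ge0}$ be the sum of the weight spaces with $\mu_i(\la)\in\Z_{\ge0}$. Put
\[
\psi^\sharp(\la)=\sum_i\lceil\mu_i(\la)\rceil_+-\sum_{\alpha\in\Phi}\lceil\alpha(\la)\rceil_+ .
\]

\begin{definition}
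An element $\la\in\CV$ is {\bf admissible} if the map $\fu_\la\to V$, $X\mapsto Xu$, is injective for some $u\in V_{\la\ge0}$. It is {\bf strongly admissible} if $u$ can be taken in $V_\la^\sharp$.
\end{definition}

Injectivity is an open condition on $u$. It therefore holds for generic $u$ if it holds for one $u$ with coordinates in any extension of $\C$. For $\la\in X_*(T)$ the two notions agree and $\psi^\sharp(\la)=\psi(\la)$.

Let $\kappa\supset\C$ be a field and $\CO=\kappa[[t]]$, with $\val(t)=1$. For $\la\in\CV$ consider the lattice
\[
\Lambda_\la=\{y\in V(\CO)\;:\;\val(y_i)\ge\mu_i(\la)\text{ for all }i\}.
\]
If $\la$ is rational, choose $e\ge1$ with $e\la\in X_*(T)$ and put $t^\la=(e\la)(t^{1/e})$. An element $y\in V(\CO)$ lies in $\Lambda_\la$ exactly when $t^{-\la}y$ is integral. In that case we write $\bar y$ for the constant term of $t^{-\la}y$. It lies in $V_\la^\sharp(\kappa)$.

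\begin{lemma}\label{length}
Let $\la$ be rational and $y\in\Lambda_\la$. The $\CO$-module $V(\CO)/(\Lambda_\la+\fg(\CO)y)$ has length at least $\psi^\sharp(\la)$. Equality holds if $\fu_\la$ acts injectively on $\bar y$.
\end{lemma}

\begin{proof}
Let $\mathfrak{k}$ be the set of $X\in\fg(\CO)$ for which $\Ad(t^{-\la})X$ is integral. Then $\mathfrak{k}y\subset\Lambda_\la$, so the module in question is the cokernel of
\[
\fg(\CO)/\mathfrak{k}\longrightarrow V(\CO)/\Lambda_\la,\qquad X\mapsto Xy.
\]
The source has length $\sum_\alpha\lceil\alpha(\la)\rceil_+$ and the target has length $\sum_i\lceil\mu_i(\la)\rceil_+$. This gives the inequality.

If $X\in\fg(\CO)$ is not in $\mathfrak{k}$, then $\Ad(t^{-\la})X$ has a pole, and its leading coefficient $\bar X$ is a nonzero element of $\fu_\la(\kappa)$. Under the hypothesis $\bar X\bar y\ne0$, so $t^{-\la}Xy$ has a pole as well. Hence the map is injective.
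\end{proof}

\subsection{The optimal position of an arc}

In this subsection $\kappa$ is algebraically closed. We fix $v\in V(\CO)$ such that
\[
s:=\min_{f\in\fa}\val f(v)<\infty .
\]
A pair $(k,\la)\in G(\CO)\times\CV$ is called \emph{feasible} if $k^{-1}v\in\Lambda_\la$. For a feasible pair with $\la$ rational and a covariant $F:V\to W^{\otimes m}$, we have
\begin{equation}\label{cov}
F(v)=k\,t^\la F(t^{-\la}k^{-1}v),\qquad\text{so}\qquad\val F(v)\ge m\Theta(\la).
\end{equation}
Here the valuation of a vector is the least valuation of its coordinates. In particular $\Theta(\la)\le s$. For fixed $k$ the feasible $\la$ form a rational polyhedron, so this bound also holds for real $\la$.

Let $(k,\la)$ be feasible with $\la$ rational, and let $u\in V_\la^\sharp(\kappa)$ be the constant term of $t^{-\la}k^{-1}v$. Put $\sigma=(e\la)(\zeta)$, where $\zeta$ is a primitive $e$-th root of unity. Then $\sigma$ fixes $u$. Its connected centralizer $L$ is the reductive subgroup containing $T$ whose roots are the $\alpha$ with $\alpha(\la)\in\Z$. The next lemma shows that cocharacters of $L$ can be used to move $\la$.

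\begin{lemma}\label{move}
Let $\nu$ be a cocharacter of $L$ over $\kappa$ with $u\in V_{\nu\ge0}$. There exist $p\in P_\la\cap L$, an element $r$ of the unipotent radical of $P_\nu\cap L$, and $k'\in G(\CO)$ with the following properties. The cocharacter $\nu'=p^{-1}r\,\nu\,r^{-1}p$ lies in $X_*(T)$, and $(k',\la-\epsilon\nu')$ is feasible for all small $\epsilon>0$.
\end{lemma}

\begin{proof}
The parabolic subgroups $P_\la\cap L$ and $P_\nu\cap L$ of $L$ share a maximal torus. It has the form $pTp^{-1}$ with $p\in P_\la\cap L$, and some $r$ as stated conjugates $\nu$ into it.

The element $p$ is a product of elements of $T$ and of root subgroups with $\alpha(\la)\in\Z_{\ge0}$. Hence $t^\la pt^{-\la}\in G(\CO)$. Put $k'=k\,t^\la pt^{-\la}$ and $y=k'^{-1}v$. Then $t^{-\la}y=p^{-1}t^{-\la}k^{-1}v$. So $y\in\Lambda_\la$, and $\bar y=p^{-1}u$ lies in $V_{\nu'\ge0}$.

If $\mu_i(\nu')\ge0$, then $\val(y_i)\ge\mu_i(\la-\epsilon\nu')$ for every $\epsilon>0$. If $\mu_i(\nu')<0$, then $\bar y_i=0$, so $\val(y_i)>\mu_i(\la)$. The same inequality then holds for small $\epsilon$.
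\end{proof}

Fix a faithful $G$-module $U$. We give $\CV$ the inner product $(\la,\nu)=\tr(\la\nu\,|\,U)$. It is rational and invariant under the Weyl group.

\begin{lemma}\label{angle}
Let $(X,h,Y)$ be an $\mathfrak{sl}_2$-triple in $\fg(\kappa)$. If $X\in\fu_\la$ and $h$ is the differential of $\nu\in X_*(T)$, then $(\la,\nu)>0$.
\end{lemma}

\begin{proof}
Each subspace $U_{\la>a}$ is stable under $h$ and $X$. For $j>0$, the map $X^j$ sends its $h$-eigenspace of weight $-j$ injectively into its $h$-eigenspace of weight $j$. Hence $\tr(h\,|\,U_{\la>a})\ge0$. Since $\tr(h\,|\,U)=0$, we have
\[
(\la,\nu)=\int_\R\tr(h\,|\,U_{\la>a})\,da\ \ge0.
\]
Suppose the integral is zero. Then all these maps $X^j$ are bijective, and so are the maps they induce on the successive quotients of the filtration. But $X$ acts by zero on those quotients. So $h$ has only the weight $0$ on $U$, which is impossible.
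\end{proof}

\begin{theorem}\label{optimal}
There is a feasible pair $(k,\la)$ such that $\la$ is rational and strongly admissible, and $\Theta(\la)=s$.
\end{theorem}

\begin{proof}
For each $k$, the feasible $\la$ form a polyhedron
\[
\Pi_k=\{\la:\mu_i(\la)\le a_i\text{ for all }i\},\qquad a_i\in\Z_{\ge0}\cup\{\infty\}.
\]
Maximizing $\Theta$ on $\Pi_k$ is a linear program with an integral right-hand side, and its matrix belongs to a finite set. Its value lies in $[0,s]$, and by Cramer's rule its denominator is bounded independently of $k$. So $\Theta$ attains a maximum over all feasible pairs.

The $\Pi_k$ have only finitely many different intersections with a given ball. We can therefore choose, among the pairs that maximize $\Theta$, a pair $(k,\la)$ with $\la$ of least norm. This $\la$ is the point of a rational polyhedron nearest to the origin, so it is rational. Let $u$, $\sigma$ and $L$ be as above.

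Let $\Xi\subset W^*$ be the eigenspace of $\la$ of highest weight. Its $T$-weights are the $-\omega$ with $\omega(\la)=\Theta(\la)$. It is stable under $P_\la$ and killed by $\fu_\la$. In the notation of Lemma \ref{move} we have $p^{-1}\Xi=\Xi$, so for small $\epsilon>0$
\begin{equation}\label{slope}
\begin{aligned}
\Xi\subset W^*_{\nu>0}&\ \Longrightarrow\ \Theta(\la-\epsilon\nu')>\Theta(\la),\\
\Xi\subset W^*_{\nu\ge0}&\ \Longrightarrow\ \Theta(\la-\epsilon\nu')\ge\Theta(\la).
\end{aligned}
\end{equation}

We first prove $\Theta(\la)=s$. Let $\xi\in(W^*)^{\oplus b}$ be a basis of $\Xi$. Consider the point $(u,\xi)$ of $V\times(W^*)^{\oplus b}$ and the closed subset $S=V\times0$. Suppose the closure of the orbit of $(u,\xi)$ meets $S$. Kempf's theorem \cite[Thm.~3.4]{Ke78} then attaches to $(u,\xi)$ a canonical parabolic subgroup $P$. Every maximal torus of $P$ contains a cocharacter $\nu$ such that $\lim_{z\to0}\nu(z)(u,\xi)$ exists and lies in $S$.

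Now $\sigma$ fixes $u$ and multiplies $\xi$ by a scalar. Scaling $\xi$ commutes with $G$ and preserves $S$, so it does not change $P$. Hence $\sigma$ normalizes $P$, and being semisimple it lies in a maximal torus of $P$. The cocharacter $\nu$ of that torus is a cocharacter of $L$, with $u\in V_{\nu\ge0}$ and $\Xi\subset W^*_{\nu>0}$. By Lemma \ref{move} and (\ref{slope}), this contradicts the maximality of $\Theta(\la)$.

So the orbit closure is disjoint from $S$, and some invariant polynomial vanishes on $S$ but not at $(u,\xi)$. We may take it defined over $\C$ and homogeneous in each of the $b$ variables in $W^*$, of total degree $m\ge1$ in them. By polarization it gives a covariant $F:V\to W^{\otimes m}$ such that $F(u)$ pairs nontrivially with $\Xi^{\otimes m}$. Thus $F(u)$ has a nonzero component of $\la$-weight $m\Theta(\la)$, and (\ref{cov}) gives $\val F(v)=m\Theta(\la)$. Since $\fa$ is full, $\val F(v)\ge ms$. Hence $\Theta(\la)=s$.

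It remains to prove that $\fu_\la$ acts injectively on $u$. The kernel is stable under $\Ad(\sigma)$. If it is nonzero, it contains an eigenvector $X$ of $\Ad(\sigma)$, and $X$ is nilpotent. By the theorems of Jacobson--Morozov and Kostant, the elements $h$ which occur in triples $(X,h,Y)$ form a nonempty affine space. The finite order map $\Ad(\sigma)$ preserves this space, so it fixes some $h$. This $h$ is the differential of a cocharacter $\nu$ of $L$.

A vector killed by $X$ is a sum of highest weight vectors for the triple. Therefore $u\in V_{\nu\ge0}$ and $\Xi\subset W^*_{\nu\ge0}$. By Lemma \ref{move} and (\ref{slope}), the pair $(k',\la-\epsilon\nu')$ is feasible and still maximizes $\Theta$.

Put $X'=\Ad(p^{-1}r)X$. It belongs to a triple whose neutral element is the differential of $\nu'$. We have $\Ad(r)X\equiv X$ modulo $\fg_{\nu>2}$, so $X'$ is the component of $\nu'$-weight $2$ of $\Ad(p^{-1})X\in\fu_\la$. As $\fu_\la$ is $T$-stable, $X'\in\fu_\la$. Lemma \ref{angle} gives $(\la,\nu')>0$. So $\la-\epsilon\nu'$ is shorter than $\la$ for small $\epsilon$, a contradiction.
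\end{proof}

\subsection{Log discrepancies}

By a \emph{divisorial valuation} we mean $w=q\cdot\ord_E$, where $q\ge1$ is an integer and $E$ is a prime divisor on a smooth variety $V'$ with a birational morphism to $V$. Its log discrepancy is $A(w)=q(1+\ord_EK_{V'/V})$.

We say that $v\in V(\kappa[[t]])$ \emph{induces} $w$ if $w(f)=\val f(v)$ for all $f\in\C[V]$. Every divisorial valuation is induced by an arc. Indeed, the completed local ring of $E$ is $\C(E)[[z]]$, and we can put $z=t^q$ and take for $\kappa$ an algebraic closure of $\C(E)$.

Let $\mathcal{D}$ be the $\CO$-module of derivations of $\CO$ spanned by $t\partial_t$ and by the $\C$-derivations of $\kappa$, which act on coefficients. Every $D\in\mathcal{D}$ preserves each ideal $t^a\CO$.

\begin{lemma}\label{disc}
If $v$ induces a divisorial valuation $w$, then $A(w)$ is the length of $V(\CO)/\{Dv:D\in\mathcal{D}\}$.
\end{lemma}

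\begin{proof}
Choose \'etale coordinates $z_1,\dots,z_n$ on $V'$ near a general point of $E$, with $E=\{z_1=0\}$. The arc embeds the local ring of $E$ in $\CO$. Consider
\[
\mathcal{D}\to\CO^n,\qquad D\mapsto(Dz_1/z_1,\,Dz_2,\dots,Dz_n).
\]
Modulo $t$, the derivation $t\partial_t$ maps to $(q,0,\dots,0)$. The residues of $z_2,\dots,z_n$ are algebraically independent over $\C$, so derivations of $\kappa$ take arbitrary values on them. The map is therefore surjective. By the chain rule, the vectors $Dv$ form the image of the Jacobian matrix of $V'\to V$ with respect to $z_1\partial_{z_1},\partial_{z_2},\dots,\partial_{z_n}$. The determinant of this matrix has valuation $A(w)$.
\end{proof}

For $\la\in\CV$ and $0\ne f\in\C[V]$ define
\begin{equation}\label{wla}
w_\la(f)=\min\Big\{\sum_ia_i\,\mu_i(\la)_+\;:\;\textstyle\prod_ix_i^{a_i}\text{ occurs in }f(gx)\text{ for some }g\in G\Big\},
\end{equation}
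and put $w_\la(0)=\infty$.

\begin{theorem}\label{compare}
(1) For every divisorial valuation $w$ there is a rational, strongly admissible $\la$ such that
\[
\Theta(\la)=w(\fa),\qquad A(w)\ge\max\big(\psi^\sharp(\la),\psi(\la)\big),\qquad w(f)\ge w_\la(f)\ \text{ for all }f.
\]

(2) For every rational, strongly admissible $\la$ with $\Theta(\la)>0$ there is a divisorial valuation $w$ with $A(w)=\psi^\sharp(\la)$ and $w(\fa)\ge\Theta(\la)$. If $\la\in X_*(T)$, we can take $w=w_\la$.
\end{theorem}

\begin{proof}
(1) Let $v$ induce $w$, with $\kappa$ algebraically closed. Take $(k,\la)$ from Theorem \ref{optimal} and write $v=ky$ with $y\in\Lambda_\la$. For $D\in\mathcal{D}$ we have
\[
k^{-1}Dv=Dy+(k^{-1}Dk)\,y\ \in\ \Lambda_\la+\fg(\CO)y .
\]
Lemmas \ref{disc} and \ref{length} give $A(w)\ge\psi^\sharp(\la)$. Now substitute $t^e$ for $t$. The new arc induces $ew$, and the new pair, with cocharacter $e\la\in X_*(T)$, is feasible for it. The same argument gives $eA(w)\ge\psi(e\la)=e\psi(\la)$.

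Finally, $f(ky)$ is an $\CO$-linear combination of the monomials in $y$ that occur in (\ref{wla}), and $\val(y_i)\ge\mu_i(\la)_+$. So $w(f)\ge w_\la(f)$.

(2) Let $\kappa=\C(G\times V)$, with generic point $(g,x)$. Put
\[
y_i=t^{\lceil\mu_i(\la)\rceil_+}x_i,\qquad v=gy .
\]
This defines a dominant morphism $G\times V\times\mathbb{A}^1\to V$. Let $w$ be the restriction to $\C(V)$ of the order of vanishing along $t=0$. By (\ref{cov}), $w(\fa)\ge\Theta(\la)>0$. A nontrivial restriction of a divisorial valuation is divisorial \cite[Lemma 4.1]{BHJ17}, so $w$ is divisorial.

The left-invariant vector fields on $G$ and the $\partial/\partial x_i$ span the $\C$-derivations of $\kappa$, and $t\partial_ty\in\Lambda_\la$. Hence the vectors $g^{-1}Dv$ make up exactly $\Lambda_\la+\fg(\CO)y$. The vector $\bar y$ is the generic point of $V_\la^\sharp$, so $\fu_\la$ acts injectively on it. Lemmas \ref{disc} and \ref{length} give $A(w)=\psi^\sharp(\la)$. For $\la\in X_*(T)$, the equality $w=w_\la$ is immediate from (\ref{wla}).
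\end{proof}

\section{Multiplier ideals}

\subsection{Organization of the cocharacters}

Consider in $\CV$ the kernels of the linear forms $\mu_i$, $\alpha$ and $\omega-\omega'$, where $\alpha\in\Phi$ and $\omega,\omega'$ are weights of $W$. Let $\CV_0$ be their intersection. The corresponding subtorus acts trivially on $V$ and by scalars on $W$. As a nonzero covariant $V\to W$ exists, it acts trivially on $W$. So all our functions descend to $\CV/\CV_0$, which the kernels cut into a fan of pointed rational cones.

On each closed cone $\psi$ and $\Theta$ are linear. For fixed $f\ne0$, the function $\la\mapsto w_\la(f)$ is a minimum of linear functions there, so it is concave.

If $\la'$ lies in the smallest closed cone containing $\la$, then $\fu_{\la'}\subset\fu_\la$ and $V_{\la'\ge0}\supset V_{\la\ge0}$. Thus the admissible elements form a union of closed cones. Choose a generator in $X_*(T)$ for each admissible ray on which $\Theta>0$, and let $\mathcal{R}$ be the resulting finite set.

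\begin{theorem}\label{mainthm}
Let $\fa\subset\C[V]$ be a full ideal. For every $c\ge0$,
\[
\CJ(\fa^c)=\big\{f\in\C[V]\;:\;w_\la(f)>c\,\Theta(\la)-\psi(\la)\ \text{ for all }\la\in\mathcal{R}\big\}.
\]
In particular
\[
\lct(\fa)=\min_{\la\in\mathcal{R}}\frac{\psi(\la)}{\Theta(\la)}=\min_{\substack{\la\text{ admissible}\\ \Theta(\la)>0}}\frac{\psi(\la)}{\Theta(\la)} .
\]
\end{theorem}

\begin{proof}
We use the standard description of the multiplier ideal \cite[Ch.~9]{La04}: a polynomial $f$ lies in $\CJ(\fa^c)$ if and only if
\begin{equation}\label{valcrit}
w(f)+A(w)>c\,w(\fa)\qquad\text{for every divisorial valuation }w .
\end{equation}
If $f\in\CJ(\fa^c)$ and $\la\in\mathcal{R}$, apply this to $w_\la$. Theorem \ref{compare}(2) gives the stated inequality.

Conversely, suppose $f\ne0$ satisfies the inequalities for $\mathcal{R}$. Put
\[
\delta(\la)=w_\la(f)+\psi(\la)-c\,\Theta(\la).
\]
This function is homogeneous, and concave on each cone. It is positive on $\mathcal{R}$. On the remaining admissible rays it is non-negative, because there $\Theta\le0$, and $\psi\ge0$ by the equality case of Lemma \ref{length}. An admissible $\la$ with $\Theta(\la)>0$ is a positive combination of admissible rays of one cone, and at least one of them is in $\mathcal{R}$. Hence $\delta(\la)>0$ for all such $\la$.

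Let $w$ be divisorial. If $w(\fa)=0$, then (\ref{valcrit}) holds because $A(w)>0$. Otherwise take $\la$ from Theorem \ref{compare}(1). Then $w(f)+A(w)-c\,w(\fa)\ge\delta(\la)>0$. This proves the first formula. The formulas for the threshold are the case $f=1$.
\end{proof}

\subsection{Jet schemes}

Let $Y\subset V$ be the subscheme defined by $\fa$, and assume it is nonempty. Its jet scheme $Y_{m-1}$ parametrizes the morphisms $\operatorname{Spec}\C[t]/(t^m)\to Y$.

\begin{theorem}\label{jets}
For every $m\ge1$,
\[
\dim Y_{m-1}=m\dim V-\min_\la\psi^\sharp(\la),
\]
where $\la$ runs over the rational, strongly admissible elements with $\Theta(\la)\ge m$.
\end{theorem}

\begin{proof}
The number $m\dim V-\dim Y_{m-1}$ is the codimension of the set of arcs along which $\fa$ has order at least $m$. By \cite[\S2]{ELM04}, this codimension is the minimum of $A(w)$ over the divisorial valuations with $w(\fa)\ge m$. The two parts of Theorem \ref{compare} give the two inequalities between this minimum and the one in the statement.
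\end{proof}

\subsection{Null cones}

The null cone of $V$ is the common zero set of the invariants of positive degree. Assume it is not all of $V$. Let $\fb$ be an ideal generated by homogeneous invariants of one degree $N$, whose zero set is the null cone. For instance, one can take suitable powers of a set of generators of $\C[V]^G$. Put $c(V)=N\cdot\lct(\fb)$.

\begin{corollary}\label{null}
The number $c(V)$ is the minimum of
\[
\varphi(\la)=\sum_i\big(1-\mu_i(\la)\big)_+-\sum_{\alpha\in\Phi}\alpha(\la)_+
\]
over those $\la\in\CV$ for which $\fg_{\la<0}$ acts injectively on some vector of $V_{\la\le1}$.
\end{corollary}

\begin{proof}
Let $\mathbb{G}_m$ act on $V$ by scalars, and let $W$ be its character of degree $N$. The ideal $\fb$ is full for $G\times\mathbb{G}_m$, by the Appendix. The elements with $\Theta>0$ are the positive multiples of the pairs $(-\la,1)$. For such a pair $\Theta=N$ and $\psi=\varphi(\la)$. Now apply Theorem \ref{mainthm}.
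\end{proof}

\begin{corollary}\label{large}
Let $G$ be semisimple, and suppose some vector of $V$ has finite stabilizer. Let $r$ be the least non-negative number such that $2\rho$ lies in $r$ times the convex hull of the weights of $V$. Suppose that $2\rho=\sum c_i\mu_i$ with $0\le c_i\le1$ and $\sum c_i=r$, as is automatic when $r\le1$. Then
\[
c(V)=\dim V-r .
\]
\end{corollary}

\begin{proof}
The function $\varphi$ is invariant under the Weyl group, and $\sum\mu_i=0$. For dominant $\la$ we get
\begin{align*}
\varphi(\la)&=\dim V+\sum_i\big(\mu_i(\la)-1\big)_+-2\rho(\la)\\
&\ge\dim V+\sum_ic_i\big(\mu_i(\la)-1\big)-2\rho(\la)=\dim V-r .
\end{align*}
By duality, the maximum of $2\rho$ on the polytope $\{\la:\mu_i(\la)\le1\text{ for all }i\}$ is $r$. It is attained at a dominant $\la$. There $\varphi(\la)=\dim V-r$ and $V_{\la\le1}=V$, so $\la$ satisfies the condition of Corollary \ref{null}.
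\end{proof}

Suppose $G$ is simple and $V$ is irreducible of highest weight $\varpi$. Then $r=\max_j\langle2\rho,\varpi_j^\vee\rangle/\langle\varpi,\varpi_j^\vee\rangle$. The inverse Cartan matrix has positive entries, so $r\le1$ for all but finitely many $\varpi$. The generic stabilizer is finite as soon as $\dim V>\dim G$ \cite{AVE67}. This proves the formula stated in the introduction.

\begin{example}
Let $G=\mathrm{SL}_n$ and $V=\mathrm{Sym}^d\C^n$, with $n\ge2$ and $d\ge\max(3,2n-2)$. A generic form has finite stabilizer. We have $2\rho=\sum_i\frac{2(n-i)}{d}\cdot d\varepsilon_i$, with coefficients in $[0,1]$ whose sum is $n(n-1)/d$. The element $\la=\frac1d(1,\dots,1,1-n)$ shows that $r$ is not smaller than this sum. Hence
\[
c(V)=\binom{n+d-1}{d}-\frac{n(n-1)}{d}.
\]
For binary cubics $\fb$ is generated by the discriminant, of degree $4$, and we recover the known threshold $5/6$.
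\end{example}

\begin{example}
Let $\mathrm{SL}_n\times\mathrm{SL}_n$ act on $m$-tuples of $n\times n$ matrices by left and right multiplication, with $m\ge2$. We claim that
\[
c(V)=(m-1)n^2+n .
\]
The invariants of degree $N$ are the semi-invariants of $\mathrm{GL}_n\times\mathrm{GL}_n$ of weight $(\det g/\det h)^{N/n}$. For $\la=(a,b)\in\R^n\times\R^n$ and $\tau\in\R$, put $k=\#\{i:a_i>\tau\}$ and $l=\#\{j:b_j>\tau\}$. Then $\Theta(\la)=\frac Nn\int(k-l)\,d\tau$, and $\psi(\la)$ is the integral of
\[
mk(n-l)-k(n-k)-l(n-l)=(m-2)k(n-l)+n(k-l)+(k-l)^2 .
\]
Since $k(n-l)\ge n(k-l)$ and $(k-l)^2\ge k-l$, this is at least $((m-1)n+1)(k-l)$. Equality holds for $a=(1,0,\dots,0)$ and $b=0$. This $\la$ is admissible, as one sees from a tuple containing an invertible matrix. The claim follows from Theorem \ref{mainthm}.
\end{example}

\subsection{An integrability result}

Over a local field other than $\C$, the threshold of integrability can in general exceed the log canonical threshold. This does not happen for full ideals of split groups.

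\begin{theorem}\label{integ}
Let $K$ be a local field of characteristic $0$, with normalized absolute value $|\cdot|_K$. Suppose $G$ is split over a subfield $K_0$ of both $K$ and $\C$, and that $V$, $W$ and generators $f_1,\dots,f_b$ of the proper full ideal $\fa$ are defined over $K_0$. For $c>0$, the function $(\max_j|f_j|_K)^{-c}$ is locally integrable on $V(K)$ if and only if $c<\lct(\fa)$.
\end{theorem}

\begin{proof}
Pull back the integral to a log resolution defined over $K_0$. In local coordinates the integrand is comparable to a product of factors $|z|_K^{A(E)-1-c\,\ord_E(\fa)}$, where $z$ is a local equation of a divisor $E$ and $A(E)=A(\ord_E)$. This gives convergence for $c<\lct(\fa)$.

Let $\la\in\mathcal{R}$ attain the minimum in Theorem \ref{mainthm}. By Theorem \ref{compare}(2), $w_\la$ is a multiple of $\ord_E$ for a divisor $E$ that computes the threshold. Its construction is defined over $K_0$, and we may assume that $E$ appears on the resolution. The function field $K_0(E)$ embeds in $K_0(G\times V)$, which is purely transcendental because $G$ is split. So $E(K)$ is Zariski dense in $E$. Near a general point of $E(K)$ the integral diverges for $c\ge\lct(\fa)$.
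\end{proof}

Give $V$ a Hermitian norm invariant under a maximal compact subgroup. The \emph{capacity} of $v\in V$ is $\operatorname{cap}(v)=\inf_{g\in G}\|gv\|$.

\begin{corollary}
Let $v$ be a standard complex Gaussian vector in $V$, and let $s>0$. The expectation of $\operatorname{cap}(v)^{-s}$ is finite if and only if $s<2c(V)$.
\end{corollary}

\begin{proof}
By \cite{KN79}, the closure of the orbit of $v$ contains a vector of norm $\operatorname{cap}(v)$ which is a zero of the moment map. The unit vectors that are zeros of the moment map form a compact set disjoint from the null cone. By homogeneity, $\operatorname{cap}(v)$ is therefore bounded above and below by constant multiples of $\max_j|f_j(v)|^{1/N}$, where the $f_j$ are the invariants generating $\fb$. A homogeneous function is integrable for the Gaussian measure exactly when it is locally integrable. Now apply Theorem \ref{integ} with $K=K_0=\C$, where $|z|_K=|z|^2$.
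\end{proof}

\appendix
\section{Assumptions on the ideal}

We collect here the cases in which an ideal is known to be full, and we indicate what our results do not cover.

Every $W$ gives full ideals after passing to a tensor power. Let $\fa_m$ be generated by the coordinates of all covariants $V\to W^{\otimes m}$. Put $b=\dim W$. Every Schur functor of $W$ of degree $m$ occurs in $\mathrm{Sym}^m(W^{\oplus b})$. So $\fa_m$ is generated by the coefficients of the invariants on $V\times(W^*)^{\oplus b}$ that have degree $m$ in the second factor. This ring of invariants is finitely generated. For sufficiently divisible $N$ it follows that $\fa_{Nm}\subset\fa_N^m$ for all $m$. Thus $\fa_N$, if nonzero, is full for the module $W^{\otimes N}$.

Suppose $\dim W=1$, and let $R_m$ be the space of covariants $V\to W^{\otimes m}$. Let $\fa\ne0$ be generated by $f_1,\dots,f_b\in R_1$. Assume that its zero set is the unstable locus, that is, the common zero set of all $R_m$ with $m\ge1$. By the Nullstellensatz and the Reynolds operator, a power of $\bigoplus_{m\ge1}R_m$ lies in the ideal of $\bigoplus_{m\ge0}R_m$ generated by the $f_j$. So this ring is finite over $R_0[f_1,\dots,f_b]$, and $\fa$ is full.

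Monomial ideals are full. One takes for $G$ the diagonal torus of $V$, and for $W$ the sum of the characters of the generating monomials. There are no roots, so every $\la$ is admissible, and Theorem \ref{mainthm} becomes Howald's theorem.

By (\ref{cov}) and the valuative criterion for integral closure, an ideal generated by covariants $V\to W$ is full if every arc of finite order $s$ has a feasible pair with $\Theta(\la)\ge s$. For the $r\times r$ minors of a matrix, with $W$ the tensor product of the two $r$-th exterior powers, such a pair is given by the Smith normal form. For the entries of a product $A_l\cdots A_1$, where $A_i:\C^{d_{i-1}}\to\C^{d_i}$, take $G=\prod\mathrm{GL}_{d_i}$ and $W=\operatorname{Hom}(\C^{d_0},\C^{d_l})$. The pair is then given by the Cartan decomposition of the lattices $M_0=\CO^{d_0}$ and $M_i=A_iM_{i-1}+t^s\CO^{d_i}$.

Let $I$ be the ideal generated by all invariants of positive degree. If $\C[V]^G$ is generated in degrees between $d$ and $d'$, then $d\cdot w(\fb)\le N\cdot w(I)\le d'\cdot w(\fb)$ for every divisorial valuation $w$. Hence
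\[
c(V)/d'\le\lct(I)\le c(V)/d .
\]
We do not determine $\lct(I)$ when $d<d'$. Finally, characteristic $0$ is used in the Jacobson--Morozov argument of Theorem \ref{optimal} and in Lemma \ref{disc}, and we make no claim in positive characteristic.

\end{document}
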